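\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\HH{\mathbb H}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

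\title{Principal-agent problems with adverse selection:\\ The credible set for any number of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the utility vectors that one contract can deliver to the $N$ types of an agent in continuous time. Alonso Alvarez, Ekren and Huang found this credible set for two types, assuming that two auxiliary PDEs have classical solutions. We allow any $N$ and make no such assumption. The credible set contains the relative interior of its closure. The closure is convex, and its support function is the value of a game in which one group of types mimics another. For two types we determine exactly when the set is closed. For three types it can fail to be closed even when every pair of types has a closed credible set, but the relative boundary never affects the principal's value. For Lipschitz data we characterize the support function by an Isaacs equation. For a risk-neutral principal and strongly convex costs, we also prove uniqueness for the state-constrained HJB equation.
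\end{abstract}

\section{Introduction}

In the approach to moral hazard of Sannikov \cite{San} and Cvitani\'c, Possama\"i and Touzi \cite{CPT}, a contract is identified with the terminal value of the agent's continuation utility, and the principal treats this utility as a controlled state. When the agent also has a private type, there is one continuation utility for each type, and all of them must end at the same payment. The initial vectors for which this is possible form the \emph{credible set} of Cvitani\'c, Wan and Yang \cite{CWY}. It is the state space of the principal's problem, with or without a menu of contracts.

Alonso Alvarez, Ekren and Huang \cite[Theorem 1]{AEH} prove that, for two types, the credible set is a closed strip with an absorbing boundary. They assume that the PDEs for the two edges have classical solutions, that the corresponding Hamiltonians have admissible optimizers, and that a strict comparison principle holds. They point out that with more than two types their method needs smooth solutions of an anisotropic curvature flow, and they leave the removal of this requirement open.

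Our main result, Theorem~\ref{thm:main}, treats any finite number of types under only the standing assumptions of \cite{AEH}. In particular, drifts and costs are merely measurable in time and output. We show that the credible set $\cE$ satisfies
\[
\ri K\subset\cE\subset K,\qquad K=\{y:\ q\cdot y\le h(q)\text{ for all }q\in\RR^N\},
\]
where $\ri$ denotes the relative interior and $h(q)$ is the value of a game that involves no contract. The types with $q_i>0$ choose their efforts. The types with $q_i<0$ must then reproduce the resulting mixture of output laws as cheaply as possible. We identify the contracts that reach the boundary of $K$ and prove that this boundary is absorbing.

One would like to conclude that $\cE=K$, but this is false. For two types, Theorem~\ref{thm:two} gives necessary and sufficient conditions for an edge to be finite and to be credible. For three types a new obstruction appears: in Proposition~\ref{prop:tanaka}, reaching a certain boundary point would require a strong solution of Tanaka's equation. Such points do not matter for the principal's value. Theorem~\ref{thm:principal} expresses the single-contract and screening values as concave maximization problems over $\ri K$.

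We then turn to PDE characterizations. For Lipschitz data, Theorem~\ref{thm:isaacs} replaces the curvature flow by an Isaacs equation for $h$ with compact control sets, understood in the viscosity sense. Theorem~\ref{thm:hjb} shows that, for strongly convex costs, the value of a risk-neutral principal is the unique constrained viscosity solution of the HJB equation. The uniqueness theorem in \cite[Section 7]{AEH} concerns two types, one-dimensional output and data independent of the output, and it assumes comparison for two boundary equations. We need none of these four restrictions.

Several earlier ideas enter our arguments. Reachability sets of stochastic target problems, their dynamic programming principle and their geometric equations are due to Soner and Touzi \cite{ST}. \.I\c{s}eri and Zhang \cite{IZ} develop a theory of classical solutions for the set values of controlled multidimensional BSDEs. They observe that these closed sets are convex under Lipschitz conditions, so the convexity of $K$ should be regarded as known in substance. Our formula for $h$ combines the dual representation of convex BSDEs \cite{EPQ} with a duality for differences of convex functions in the manner of Toland \cite{Tol}. Mimicking conditions also govern implementability in static moral hazard \cite{HK}. Control under target constraints is usually studied through an equation on the boundary, following Bouchard, \'Elie and Imbert \cite{BEI}. This is done for Stackelberg games in \cite{HHHP}, and Bayraktar, Ding and Ekren \cite{BDE} identify the boundary equation without uniqueness of the boundary control. We use no boundary equation. Instead we approximate the problem from outside, by penalizing the target as in \cite{MY,LZZ}, and from inside, by means of the game.

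\paragraph{Outline.}
Sections~\ref{s:setup} and~\ref{s:problem} present the model. Section~\ref{s:credible} describes the credible set, and Section~\ref{s:principal} treats the principal's problem. The longer proofs are in the Appendix.

\section{Probabilistic setup}\label{s:setup}

Let $B$ be the canonical $d$-dimensional Brownian motion on $[0,T]$ under the Wiener measure $P$. The matrix $\sigma(t,x)$ is continuous, uniformly Lipschitz in $x$, and bounded with bounded inverse. Given an initial condition $(t,x)$, the output solves
\[
dX_s=\sigma(s,X_s)\,dB_s,\qquad X_t=x.
\]
Its augmented filtration $(\cF_s)_{s\ge t}$ is that of $B^t:=B_{\cdot\vee t}-B_t$. All processes are progressively measurable for this filtration, and $\HH^2$ denotes those that are square integrable for $ds\otimes dP$. We often omit $(t,x)$, as well as the argument $(s,X_s)$ of the coefficients.

The type belongs to $\{1,\dots,N\}$, $N\ge2$, and has prior $\mu$ with all $\mu_i>0$. Actions lie in a compact subset $A$ of a Euclidean space. Type $i$ has drift $\lambda_i(t,x,a)\in\RR^d$ and cost $c_i(t,x,a)\in\RR$, both bounded, Borel, and continuous in $a$. The discount rate $\kappa(t,x)$ is bounded and continuous. For a bounded process $b$ we set
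\[
D_s:=e^{-\int_t^s\kappa\,dr},\qquad L^b_s:=\exp\Big(\int_t^sb_r\cdot dB_r-\tfrac12\int_t^s|b_r|^2dr\Big).
\]
When type $i$ uses an $A$-valued control $\alpha$, the reference measure is replaced by $L_T^{\lambda_i(\alpha)}\,dP$, with expectation $\EE^{i,\alpha}$.

We write $\one=(1,\dots,1)\in\RR^N$ and $S=\one^\perp$, and $\Pi$ is the orthogonal projection onto $S$. The constant $C$ may change from line to line.

\section{The contracting problem}\label{s:problem}

\subsection{Agent's problem}

A contract is a random variable $\xi\in L^2(\cF_T)$. It gives type $i$ the utility
\[
U_i(\xi):=\sup_\alpha\EE^{i,\alpha}\Big[D_T\xi-\int_t^TD_sc_i(\alpha_s)\,ds\Big].
\]
In \cite{AEH}, type $i$ values the payment at $\beta_i\xi$ with $\beta_i>0$. We have divided her cost and utility by $\beta_i$, which loses no generality. Define
\[
g_i(t,x,z):=\max_{a\in A}\{z\cdot\lambda_i(t,x,a)-c_i(t,x,a)\},\qquad k_i(t,x,b):=\sup_z\{z\cdot b-g_i(t,x,z)\},
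\]
and let $A_i^*(t,x,z)$ be the set of maximizers in $g_i$. The number $k_i(b)$ is the least average cost of a mixture of actions with average drift $b$. Thus $|k_i|\le\|c_i\|_\infty$ on $\Lambda_i(t,x):=\operatorname{conv}\lambda_i(t,x,A)$, and $k_i=+\infty$ elsewhere. Let $\cB_i$ be the set of processes with $b_s\in\Lambda_i(s,X_s)$, $ds\otimes dP$-a.e. For a stopping time $\tau$, put
\[
C_i^\tau(b):=\EE\int_t^\tau D_sL^b_s\,k_i(b_s)\,ds .
\]

We recall the standard solution of the agent's problem \cite{EPQ,CPT}. For $\eta\in L^2(\cF_\tau)$, the Lipschitz BSDE
\begin{equation}\label{eq:Y}
dY^i_s=\big(\kappa Y^i_s-g_i(Z^i_s)\big)ds+Z^i_s\cdot dB_s
\end{equation}
with $Y^i_\tau=\eta$ has a unique square-integrable solution, which is Lipschitz in $\eta\in L^2$. Write $U_i^\tau(\eta):=Y^i_t$. For $b\in\cB_i$, It\^o's formula gives
\[
U^\tau_i(\eta)-\EE[D_\tau L^b_\tau\eta]+C_i^\tau(b)=\EE\int_t^\tau D_sL^b_s\big(g_i(Z^i_s)+k_i(b_s)-b_s\cdot Z^i_s\big)ds\ge0 .
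\]
By measurable selection,
\begin{equation}\label{eq:dual}
U_i^\tau(\eta)=\max_{b\in\cB_i}\big\{\EE[D_\tau L^b_\tau\eta]-C_i^\tau(b)\big\}.
\end{equation}
We call the maximizers \emph{best drifts}. The same computation shows that $U_i=U_i^T$, and that $\alpha$ is a best response if and only if $\alpha_s\in A_i^*(Z_s^i)$ a.e. For vectors we write $U^\tau(\eta)=(U^\tau_i(\eta_i))_i$, and for contracts $U(\xi)=(U_i(\xi))_i$.

\subsection{Principal's problems}

The principal has a Lipschitz liquidation function $\Gamma$ and a concave nondecreasing utility $U_p$. We assume $U_p(r)\ge-Ce^{C|r|}$, so that bounded contracts have finite payoffs; this plays no role in Section~\ref{s:credible}. For weights $\pi\in[0,\infty)^N$ and best responses $\alpha=(\alpha^i)_i$ to $\xi$, let
\[
J_\pi(\xi,\alpha):=\sum_{i:\,\pi_i>0}\pi_i\,\EE^{i,\alpha^i}\big[U_p(\Gamma(X_T)-\xi)\big]\in[-\infty,\infty).
\]
Following \cite{AEH}, we consider three problems at $(0,X_0)$. The value $V_{p,c}$ is the supremum of $J_\mu$ subject to $U_i(\xi)\ge R_i$ for all $i$. The value $V_{p,uc}$ is the supremum subject to $\sum_i\mu_i\beta_iU_i(\xi)\ge R$. The screening value $V_{p,s}$ is the supremum of $\sum_j\mu_jJ_{e_j}(\xi^j,\cdot)$ over best responses and menus with $U_i(\xi^i)\ge U_i(\xi^j)\vee R_i$ for all $i,j$. Here $(e_j)$ is the canonical basis.

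\section{Description of the credible set}\label{s:credible}

\subsection{The general case}

\begin{definition}
The credible set is $\cE(t,x):=\{U(\xi):\xi\in L^2(\cF_T)\}$. Its closure is $K(t,x)$, and its support function is $h(t,x,q):=\sup_\xi q\cdot U(\xi)$.
\end{definition}

Adding $r/D_T$ to a contract adds $r\one$ to its utility vector, so $\cE+\RR\one=\cE$. Moreover $K(T,x)=\RR\one$.

Fix $q\in\RR^N$. One player chooses $b^+=(b^i)_{q_i>0}$ and the other chooses $b^-=(b^i)_{q_i<0}$, with $b^i\in\cB_i$. Types with $q_i=0$ play no role. For $b=(b^+,b^-)$ set
\[
Q^i_s:=q_iL^{b^i}_s,\qquad G_s(b):=-\sum_iq_iC_i^s(b^i).
\]
We say that $b^-$ \emph{mimics} $b^+$ if $\one\cdot Q_T=0$ a.s. Equivalently, $q\in S$ and $\sum_iQ^i_sb^i_s=0$ a.e.

\begin{theorem}\label{thm:main}
The following statements hold for every $N\ge2$ and every $(t,x)$.
\begin{enumerate}
\item[(a)] The set $K$ is convex, and
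\[
\ri K\subset\cE\subset K=\{y:\ q\cdot y\le h(t,x,q)\text{ for all }q\}.
\]
Every point of $\ri K$ is delivered by a bounded contract. The function $h$ is lower semicontinuous and, with $\min\emptyset=+\infty$,
\begin{equation}\label{eq:game}
h(t,x,q)=\sup_{b^+}\ \min\big\{G_T(b^+,b^-):\ b^-\text{ mimics }b^+\big\}.
\end{equation}
\item[(b)] A contract $\xi$ satisfies $q\cdot U(\xi)=h(t,x,q)$ if and only if it has best drifts $b=(b^+,b^-)$ such that $b^+$ attains the supremum in \eqref{eq:game} and $b^-$ mimics $b^+$.
\item[(c)] Let $Y=(Y^i)_i$ solve \eqref{eq:Y} forward from $y\in\RR^N$, with $Z\in\HH^2$. Then $Y_T=\xi\one$ for some contract $\xi$ if and only if, a.s., $Y_s\in K(s,X_s)$ for all $s\in[t,T]$. In that case the boundary is absorbing: a.s., if $Y_s\in\partial K(s,X_s)$, then $Y_r\in\partial K(r,X_r)$ for all $r\ge s$.
\end{enumerate}
\end{theorem}

Part (b) says that an extremal contract pools two groups of types. If the prior is proportional to $(|q_i|)_i$ and the types use the drifts $b$, the output reveals nothing about the agent's group. With two types the belief is therefore frozen. With more types it can still move inside each group.

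\subsection{Two types}

For $N=2$, Theorem~\ref{thm:main} shows that $\cE$ is a strip with edges $y_1-y_2=\overline W:=h(t,x,(1,-1))$ and $y_1-y_2=\underline W:=-h(t,x,(-1,1))$. We describe the upper edge. The lower one is obtained by exchanging the types.

\begin{theorem}\label{thm:two}
Let $N=2$. Then $\overline W<\infty$ if and only if $\Lambda_1(s,X_s)\subset\Lambda_2(s,X_s)$, $ds\otimes dP$-a.e. In that case $\overline W=\overline Y_t$, where $(\overline Y,\overline Z)$ solves the Lipschitz BSDE
\[
\overline Y_s=\int_s^T\big(\bar g(\overline Z_r)-\kappa\overline Y_r\big)dr-\int_s^T\overline Z_r\cdot dB_r,\qquad \bar g(z):=\sup_{u\in\RR^d}\{g_1(u+z)-g_2(u)\}.
\]
Let $\mathcal V_s$ be the set of maximizers $u$ in $\bar g(\overline Z_s)$. A contract lies on the upper edge if and only if $Z^1-Z^2=\overline Z$ and $Z^2\in\mathcal V$ a.e. The upper edge is credible if and only if
\[
\EE\int_t^T\dist(0,\mathcal V_s)^2ds<\infty,\qquad\text{where }\dist(0,\emptyset):=\infty.
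\]
\end{theorem}

\begin{proof}
For $q=(1,-1)$, mimicking means $b^2=b^1$. If the inclusion fails on a set of positive measure, measurable selection gives $b^1\in\cB_1\setminus\cB_2$, and $\overline W=\infty$ by \eqref{eq:game}. Otherwise $\overline W=\sup_{b\in\cB_1}\{C_2^T(b)-C^T_1(b)\}$. Exchanging two suprema gives
\[
\bar g(z)=\sup_{b\in\Lambda_1}\{z\cdot b+k_2(b)-k_1(b)\},
\]
which is Lipschitz in $z$ and bounded at $0$. It\^o's formula for $DL^b\overline Y$, with measurable $\eps$-maximizers, yields $\overline W=\overline Y_t$.

For any contract, $(Y^1-Y^2,Z^1-Z^2)$ solves the same BSDE with the driver lowered by the process
\[
e:=\bar g(Z^1-Z^2)-g_1(Z^1)+g_2(Z^2)\ge0 .
\]
Linearizing $\bar g$ gives $\overline Y_t-(Y^1_t-Y^2_t)=\EE\int_t^TDL^\gamma e\,ds$ for a bounded process $\gamma$. Hence the contract is on the edge if and only if $e=0$. By uniqueness for the BSDE, this is equivalent to $Z^1-Z^2=\overline Z$ and $Z^2\in\mathcal V$. The integrability condition is therefore necessary. If it holds, select a point $Z^2_s$ of least norm in the closed set $\mathcal V_s$, put $Z^1=Z^2+\overline Z$, and run \eqref{eq:Y} forward from any point of the edge. Then $Y^1-Y^2=\overline Y$, which vanishes at $T$.
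\end{proof}

Up to our normalization, this BSDE is the one that \cite{AEH} derive from a classical solution of their PDE. Their theorem is the case in which both edges are smooth and have square-integrable optimizers.

\subsection{Sharpness of Theorem~\ref{thm:main}}

In this subsection $d=1$, $\sigma=1$, $\kappa=0$, $T=1$, $A=[-1,1]$ and the initial condition is $(0,0)$.

\begin{example}
Take $N=2$, $\lambda_i=a$, $c_1=0$ and $c_2=-\sqrt{1-a^2}$. Then $g_1(z)-g_2(z)=|z|-\sqrt{1+z^2}$, and Theorem~\ref{thm:two} gives $\cE=\{-1\le y_1-y_2<0\}$.
\end{example}

\begin{example}
Take $N=3$, zero costs, and the uncontrolled drifts $1$, $-1$ and $\tanh x$. The densities are $e^{B_1-1/2}$, $e^{-B_1-1/2}$ and their average. Each pair of types has credible set $\RR^2$, while $\cE=\{y_1+y_2=2y_3\}$. Thus $\cE$ is not the intersection of the pairwise constraints, and its interior can be empty.
\end{example}

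\begin{proposition}\label{prop:tanaka}
Take $N=3$, $\lambda_i=a$ and
\[
c_1=0,\qquad c_2=5|a|,\qquad c_3(t,a)=\max\{-a,\ (2+e^{t/2})a-1\}.
\]
The credible set of each pair of types is a closed strip. The credible set of the three types is not closed.
\end{proposition}

\subsection{Isaacs equation for the support function}

\begin{ass}\label{ass:lip}
The functions $\lambda_i,c_i,\kappa$ are continuous and uniformly Lipschitz in $x$.
\end{ass}

Extend $\lambda_i$ and $c_i$ linearly to probability measures on $A$. For $N$-tuples $\nu,\tilde\nu$ of such measures, let $\Sigma$ be the $(d+N)\times d$ matrix formed by $\sigma(t,x)$ and the rows $\big(q_i^+\lambda_i(\nu_i)-q_i^-\lambda_i(\tilde\nu_i)\big)^\top$. Set
\[
f(t,x,q,M;\nu,\tilde\nu):=\tfrac12\tr(\Sigma\Sigma^\top M)-\sum_i\big(q_i^+c_i(\nu_i)-q_i^-c_i(\tilde\nu_i)\big),\qquad F:=\max_\nu\min_{\tilde\nu}f .
\]
With $\nabla^2$ the Hessian in $(x,q)$, consider
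\begin{equation}\label{eq:isaacs}
-\partial_tv+\kappa v-F(t,x,q,\nabla^2v)=0,\qquad 0\le t<T.
\end{equation}
Let $K^m$ and $h^m$ be defined like $K$ and $h$, using only contracts with $|\xi|\le m$.

\begin{theorem}\label{thm:isaacs}
Let Assumption~\ref{ass:lip} hold.
\begin{enumerate}
\item[(a)] The function $h^m$ is the unique continuous viscosity solution of \eqref{eq:isaacs} with $v(T,x,q)=m|\one\cdot q|$ and $|v|\le C(1+|q|)$. Moreover $h^m\uparrow h$. The function $h$ is the smallest lower semicontinuous supersolution $v\ge-C(1+|q|)$, possibly infinite, with $v(T,\cdot)=0$ for $q\in S$ and $v(T,\cdot)=+\infty$ for $q\notin S$.
\item[(b)] Suppose also that $A\subset\RR^d$ is convex, that $\lambda_i=a$, and that $c_i$ is convex and uniformly Lipschitz in $a$. Replace $F$ by
\[
F^0:=\sup_{a\in A^N}\ \min\Big\{f(\,\cdot\,;a,\tilde a):\ \tilde a\in A^N,\ \sum_iq_i^-\tilde a_i=\sum_iq_i^+a_i\Big\},\qquad q\in S.
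\]
Then $h$ is the unique continuous viscosity solution on $[0,T]\times\RR^d\times S$ with $v(T,\cdot)=0$ and $|v|\le C(1+|q|)$.
\end{enumerate}
\end{theorem}

\section{The principal's state constraint problem}\label{s:principal}

\subsection{Reduction to the relative interior}

Let $V(t,x,y,\pi)$ be the supremum of $J_\pi(\xi,\alpha)$ over contracts with $U(\xi)=y$ and their best responses. By Theorem~\ref{thm:main}(c),
\[
V(t,x,y,\pi)=\sup\Big\{\EE\big[(\one\cdot\pi_T)\,U_p(\Gamma(X_T)-Y^1_T)\big]:\ Z\in\HH^2,\ \alpha^i\in A_i^*(Z^i),\ Y_s\in K(s,X_s)\ \forall s\Big\},
\]
where $Y_t=y$ and $\pi^i_s:=\pi_iL_s^{\lambda_i(\alpha^i)}$. For $\pi=\mu$, Bayes' formula identifies $\pi_s/(\one\cdot\pi_s)$ with the principal's belief.

\begin{theorem}\label{thm:principal}
We have $V>-\infty$ on $\ri K$. If $y^0\in\ri K$, $V(y^1,\pi)>-\infty$ and $0<\theta<1$, then
\begin{equation}\label{eq:concave}
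V\big((1-\theta)y^0+\theta y^1,\pi\big)\ge(1-\theta)V(y^0,\pi)+\theta V(y^1,\pi).
\end{equation}
In particular, $V(\cdot,\pi)$ is concave on $\ri K$. At $(0,X_0)$,
\begin{align*}
V_{p,c}&=\sup\{V(y,\mu):\ y\in\ri K,\ y_i\ge R_i\ \forall i\},\\
V_{p,uc}&=\sup\{V(y,\mu):\ y\in\ri K,\ \textstyle\sum_i\mu_i\beta_iy_i\ge R\},\\
V_{p,s}&=\sup\{\textstyle\sum_j\mu_jV(y^j,e_j):\ y^j\in\ri K,\ y^i_i\ge y^j_i\vee R_i\ \forall i,j\}.
\end{align*}
\end{theorem}

\subsection{Hamilton--Jacobi--Bellman equation}

\begin{ass}\label{ass:hjb}
The principal is risk neutral, $U_p(r)=r$. The rate $\kappa$ is constant, $A\subset\RR^d$ is convex and $\lambda_i=a$. The costs are uniformly strongly convex in $a$, and $\sigma$, $c_i$, $\nabla_ac_i$ are Lipschitz in all their arguments. Finally, $K(t,x)$ has nonempty interior for all $t<T$ and all $x$.
\end{ass}

The set $A_i^*(t,x,z)$ is then a single point $a_i(t,x,z)=\nabla_zg_i(t,x,z)$, and $a_i$ is Lipschitz.

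\begin{remark}
The last condition follows from the others if the costs do not depend on $(t,x)$ and $c_i-c_j$ is nonconstant for all $i\ne j$. Indeed, for each pair there is then a $z$ with $a_i(z)\ne a_j(z)$. Take a deterministic step function $Z^1=\dots=Z^N$ that visits all these points. The differences $Y^i-Y^j$ are deterministic, so a suitable initial vector yields a contract. Its best drifts are deterministic and pairwise distinct, and hence their densities are linearly independent. By Theorem~\ref{thm:main}(b), its utility vector is interior. Thus Assumption~\ref{ass:hjb} covers the setting of \cite[Section 7]{AEH}.
\end{remark}

After multiplying costs and continuation utilities at time $s$ by $e^{\kappa(T-s)}$, we may take $\kappa=0$. Set $g(z)=(g_i(z_i))_i$ and $\ell^z=-\sum_i\pi_ic_i(a_i(z_i))$ for $z\in\RR^{N\times d}$. The gap $\Delta:=\Pi Y$ and the weights solve
\begin{equation}\label{eq:gap}
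d\Delta_s=-\Pi g(Z_s)\,ds+\Pi Z_s\,dB_s,\qquad d\pi^i_s=\pi^i_s\,a_i(Z^i_s)\cdot dB_s.
\end{equation}
The expected payment to type $i$ is $y_i$ plus her expected cost. Therefore $V(t,x,y,\pi)=w(t,x,\Pi y,\pi)-\pi\cdot y$, where
\[
w(t,x,y,\pi):=\sup\{I_T(Z):\ \Delta_t=y,\ \Delta_T=0\},\qquad I_s(Z):=\EE\Big[(\one\cdot\pi_s)\Gamma(X_s)+\int_t^s\ell^{Z_r}dr\Big].
\]
Let $\cL^z$ be the generator of $(X,\Delta,\pi)$ for the constant control $z$. The HJB equation is
\begin{equation}\label{eq:hjb}
-\partial_tv-\cH(\,\cdot\,,\nabla v,\nabla^2v)=0,\qquad \cH(\,\cdot\,,\nabla v,\nabla^2v):=\sup_{z\in\RR^{N\times d}}\{\cL^zv+\ell^z\}.
\end{equation}
The function $\cH$ is lower semicontinuous. As in \cite{AEH}, supersolutions are defined with $\cH$, and subsolutions with its upper semicontinuous envelope $\cH^*$.

Since $|U_i-U_j|\le C(T-t)$, the set $K_S(t,x):=K(t,x)\cap S$ lies in the ball of radius $C(T-t)$. Let
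\[
\cD:=\{(t,x,y):\ t<T,\ y\in\ri K_S(t,x)\}\times(0,\infty)^N,
\]
and let $\overline\cD$ be its closure in $(t,x,y)$. For a function on $\cD$, the envelopes $v^*$ and $v_*$ are taken from within $\cD$. Following Soner \cite{Son}, $v$ is a \emph{constrained viscosity solution} if $v_*$ is a supersolution in $\cD$ and $v^*$ is a subsolution on $\overline\cD\cap\{t<T\}$.

\begin{theorem}\label{thm:hjb}
Under Assumption~\ref{ass:hjb}, the set $\cD$ is relatively open and $w$ is continuous on $\cD$. It is the unique continuous constrained viscosity solution of \eqref{eq:hjb} that satisfies $|v|\le C(1+|x|)(1+|\pi|)$ and has limit $(\one\cdot\pi)\Gamma(x)$ at every point $(T,x,0,\pi)\in\overline\cD$.
\end{theorem}

We do not claim that an optimal contract exists, nor do we prove uniqueness for the HJB equation of a risk-averse principal.

\appendix
\section{Appendix}

\subsection{Preliminary results}

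The first lemma uses the initial noise of the output as a lottery. Brouwer's theorem then removes the error caused by the agent's influence on the lottery.

\begin{lemma}\label{lem:mix}
Let $t<T$. Let $\xi^1,\dots,\xi^n$ be contracts, $y^k=U(\xi^k)$, $\theta$ a probability vector and $\delta>0$.
\begin{enumerate}
\item[(i)] There is a contract $\xi=\sum_k1_{E_k}\xi^k$, with $(E_k)$ a partition, such that $|U(\xi)-\sum_k\theta_ky^k|\le\delta$.
\item[(ii)] If all $\theta_k>0$ and the $y^k$ have the same affine hull as $\cE$, one can require $U(\xi)=\sum_k\theta_ky^k$.
\item[(iii)] Let $\alpha^k$ be best responses to $\xi^k$ with $J_\pi(\xi^k,\alpha^k)$ finite. In (i) and (ii), one can also require that $\xi$ have best responses $\alpha$ with $|J_\pi(\xi,\alpha)-\sum_k\theta_kJ_\pi(\xi^k,\alpha^k)|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\pi=0$ if (iii) is not needed. Let $(Y^k,Z^k)$ be the vector of BSDE solutions for $\xi^k$. For $\pi_i>0$, let $M^{k,i}_s:=\EE^{i,\alpha^{k,i}}[U_p(\Gamma(X_T)-\xi^k)\mid\cF_s]$. These finitely many processes are continuous and have deterministic initial values. Let $\tau$ be the minimum of $t+\eps$ and the first time one of them has moved by $\delta'$. Then $P(\tau=t+\eps)\to1$ as $\eps\to0$.

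Transform the first coordinate of $B_{t+\eps}-B_t$ into a uniform variable $\vartheta$ on $(0,1)$. On $\{\tau=t+\eps\}$, let $\iota$ be the index $k$ with $\sum_{l<k}\theta_l\le\vartheta<\sum_{l\le k}\theta_l$. Elsewhere let $\iota=1$. The index $\iota$ is $\cF_\tau$-measurable, and $\theta\mapsto\xi(\theta):=\xi^\iota$ is continuous in $L^2$.

After $\tau$, the BSDE solution for $\xi(\theta)$ is $(Y^\iota,Z^\iota)$. Hence $U(\xi(\theta))=U^\tau(Y^\iota_\tau)$. We obtain best responses $\alpha$ by taking any maximizers before $\tau$ and $\alpha^\iota$ afterwards, and then
\[
J_\pi(\xi(\theta),\alpha)=\sum_{i:\,\pi_i>0}\pi_i\EE\big[L_\tau^{\lambda_i(\alpha^i)}M^{\iota,i}_\tau\big].
\]
Uniformly in $b\in\cB_i$, we have $\EE|L^b_\tau-1|+\EE|D_\tau L_\tau^b-1|+|C_i^\tau(b)|\le C\sqrt\eps$. By \eqref{eq:dual}, the errors in (i) and (iii) are at most $C\delta'+o(1)$ as $\eps\to0$, \emph{uniformly in $\theta$}. This proves (i), together with (iii).

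For (ii), let $y=\sum_k\theta_ky^k$. For small $r$, there is an affine map $y'\mapsto\theta(y')$ from the closed ball of radius $r$ about $y$ in the affine hull of $\cE$ to the probability vectors, with $\theta(y)=\theta$ and $\sum_k\theta_k(y')y^k=y'$. Make the uniform errors smaller than $r$. The continuous map
\[
y'\longmapsto y+y'-U\big(\xi(\theta(y'))\big)
\]
sends the ball into itself. At a fixed point, $U(\xi(\theta(y')))=y$. Taking $r$ small also gives (iii).
\end{proof}

\begin{lemma}\label{lem:minimax}
Let $s\in[t,T]$ and $q\in\RR^N$, and let $\cX\subset L^2(\cF_s;\RR^N)$ be nonempty and convex. Then
\[
\sup_{\eta\in\cX}q\cdot U^s(\eta)=\sup_{b^+}\min_{b^-}\Big\{\sup_{\eta\in\cX}\EE[D_sQ_s\cdot\eta]+G_s(b)\Big\}.
\]
\end{lemma}

\begin{proof}
Consider the closed convex set of nonnegative $L_s\in L^2(\cF_s)$ with mean one, and write $L_r=\EE[L_s\mid\cF_r]=1+\int_t^rm\cdot dB$. The pair $(L,m)\in\HH^2$ is a continuous affine function of $L_s$. Put
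\[
\Phi_i(L_s):=\EE\int_t^sD_r\sup_z\{z\cdot m_r-L_rg_i(z)\}\,dr .
\]
The integrand is convex and lower semicontinuous in $(L_r,m_r)$, and is at least $-CL_r$. So $\Phi_i$ is convex, and lower semicontinuous by Fatou's lemma. It is finite exactly when $m=Lb$ for some $b\in\cB_i$, that is, when $L_s=L^b_s$. It then equals $C_i^s(b)$, which is bounded. Consequently $\{L^b_s:b\in\cB_i\}$ is a sublevel set of $\Phi_i$. It is closed, convex and bounded in $L^2$, hence weakly compact, and $\Phi_i$ is weakly lower semicontinuous on it.

By \eqref{eq:dual}, $q\cdot U^s(\eta)=\max_{b^+}\min_{b^-}\{\EE[D_sQ_s\cdot\eta]+G_s(b)\}$. Fix $b^+$. The expression in braces is affine and continuous in $\eta$. It is convex and weakly lower semicontinuous in $(L_s^{b^i})_{q_i<0}$, which ranges over a weakly compact convex set. Sion's minimax theorem \cite{Sion} exchanges $\sup_\eta$ and $\min_{b^-}$.
\end{proof}

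We use the flow property of BSDEs in the following form. Let $\xi$ be a contract and $\tau$ a stopping time. For a.e.\ $\omega$, freezing the path up to $\tau(\omega)$ turns $\xi$ into a contract at $(\tau(\omega),X_\tau(\omega))$, and $(Y,Z)$ into its BSDE solution. This follows from the strong Markov property of $B$ and uniqueness for the equations.

\begin{lemma}\label{lem:dpp}
The function $h$ is lower semicontinuous and $h\ge-C|q|$. For every contract, a.s.\ $Y_s\in K(s,X_s)$ for all $s$. For $s\in[t,T]$,
\begin{equation}\label{eq:dpp}
h(t,x,q)=\sup_{b^+}\min_{b^-}\big\{\EE[D_sh(s,X_s,Q_s)]+G_s(b)\big\}.
\end{equation}
The same holds for $h^m$, $K^m$ and contracts bounded by $m$.
\end{lemma}

\begin{proof}
The contract $0$ gives the lower bound. Fix a sequence $(\varphi_n)$ of bounded continuous cylinder functionals that is dense in $L^2$ of every probability measure on path space. Let $u_n(t,x)$ be the utility vector of $\varphi_n(B^t)$ at $(t,x)$. Then $K(t,x)$ is the closure of $\{u_n(t,x)\}_n$, and $h=\sup_nq\cdot u_n$.

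We claim that $u_n$ is continuous. Let $(t',x')\to(t,x)$, with outputs $X'$ and $X$ extended as constants before their initial times. Then $X'\to X$ uniformly in probability. Regard $\psi=(\lambda_i,c_i)_i$ as a bounded Borel map from $(s,x)$ to a space of continuous functions on $A$. By Lusin's theorem, on any bounded cylinder $\psi$ is continuous after a set of small Lebesgue measure is removed. By Krylov's estimate \cite[Chapter 2]{Kry}, the expected time that either diffusion spends in a set of measure $\eps$ is at most $C\eps^{1/(d+1)}$. Hence $\psi(s,X'_s)\to\psi(s,X_s)$ in measure on $(t,T]\times\Omega$. Since
\[
|g_i(s,X'_s,z)-g_i(s,X_s,z)|\le(1+|z|)\,\|\psi(s,X'_s)-\psi(s,X_s)\|,
\]
the claim follows from dominated convergence and the stability estimate for Lipschitz BSDEs \cite{EPQ}. Thus $h$ is lower semicontinuous and the graph of $K$ is Borel.

The flow property gives $Y_\tau\in K(\tau,X_\tau)$ a.s.\ for every stopping time $\tau$. By the optional section theorem, this holds at all times simultaneously.

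Let $\cX$ be the set of $\eta\in L^2(\cF_s;\RR^N)$ with $\eta\in K(s,X_s)$ a.s. It is convex, because $K$ is convex by Lemma~\ref{lem:mix}(i). We have just shown that $\cE\subset U^s(\cX)$. Conversely, each $\eta\in\cX$ is an $L^2$ limit of variables $\sum_{n\le n_0}1_{E_n}u_n(s,X_s)$, where $(E_n)$ is an $\cF_s$-measurable partition. Such a variable is the value at time $s$ of the contract $\sum_{n\le n_0}1_{E_n}\varphi_n(B^s)$. Hence $U^s(\cX)\subset K$, and $h(t,x,q)=\sup_{\eta\in\cX}q\cdot U^s(\eta)$. Maximizing $Q_s\cdot u_n(s,X_s)$ over $n\le n_0$ and letting $n_0\to\infty$ gives
\[
\sup_{\eta\in\cX}\EE[D_sQ_s\cdot\eta]=\EE[D_sh(s,X_s,Q_s)].
\]
Now \eqref{eq:dpp} follows from Lemma~\ref{lem:minimax}. For $h^m$, truncate the $\varphi_n$ and note that Lemma~\ref{lem:mix}(i) preserves the bound $m$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:principal}}

Both theorems are immediate for $t=T$, so let $t<T$.

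\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (a).} The closed set $K$ is convex by Lemma~\ref{lem:mix}(i), so it is determined by $h$. The utility vectors of bounded contracts are dense in $K$. Each $y\in\ri K$ therefore lies in the relative interior of a simplex of dimension $\dim K$ whose vertices come from bounded contracts. Lemma~\ref{lem:mix}(ii) gives a bounded contract delivering $y$.

Lower semicontinuity is in Lemma~\ref{lem:dpp}. For \eqref{eq:game}, apply Lemma~\ref{lem:minimax} with $s=T$ and $\cX=\{\xi\one:\xi\in L^2\}$. The inner supremum is $0$ if $\one\cdot Q_T=0$ a.s., and $+\infty$ otherwise.

\smallskip
\emph{Part (b).} If $b$ has the stated properties, then $q\cdot U(\xi)=\EE[D_T(\one\cdot Q_T)\xi]+G_T(b)=G_T(b)\ge h(q)$, so equality holds.

Conversely, suppose that $q\cdot U(\xi)=h(q)$. Let $b^+$ consist of best drifts. Since $h(q)<\infty$, some $b^-$ mimics $b^+$ and attains the minimum in \eqref{eq:game}. By \eqref{eq:dual},
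\[
h(q)=q\cdot U(\xi)\le\EE[D_T(\one\cdot Q_T)\xi]+G_T(b)=G_T(b)\le h(q).
\]
Equality in the first inequality says that $b^-$ consists of best drifts. Equality in the second says that $b^+$ is optimal.

\smallskip
\emph{Part (c).} The equivalence follows from Lemma~\ref{lem:dpp} and $K(T,\cdot)=\RR\one$. For absorption, note that
\[
\mathcal N:=\{(s,x,y):\ y\notin\operatorname{int}K(s,x)\}=\{(s,x,y):\ q\cdot y\ge h(s,x,q)\text{ for some }|q|=1\}
\]
is closed, because $h$ is lower semicontinuous. Suppose first that $y\in\partial K(t,x)$, and choose $q\ne0$ with $q\cdot y=h(t,x,q)$. Fix $s$, let $b^+$ consist of best drifts, and let $b^-$ attain the minimum in \eqref{eq:dpp}. Since $y=U^s(Y_s)$,
\[
h(t,x,q)\le\EE[D_sQ_s\cdot Y_s]+G_s(b)\le\EE[D_sh(s,X_s,Q_s)]+G_s(b)\le h(t,x,q).
\]
So $Q_s\cdot Y_s=h(s,X_s,Q_s)$ a.s. As $Q_s\ne0$, we get $(s,X_s,Y_s)\in\mathcal N$ a.s. By continuity of the paths, this holds for all $s$ simultaneously. In general, apply this case through the flow property at the first hitting time of $\mathcal N$.
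\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
Bounded contracts have finite payoffs, so $V>-\infty$ on $\ri K$. The point $y=(1-\theta)y^0+\theta y^1$ belongs to $\ri K$. Take contracts and best responses that deliver $y^0$ and $y^1$ with finite payoffs, and give them the weights $(1-\eps)(1-\theta)$ and $(1-\eps)\theta$. Add the bounded contracts at the vertices of a simplex around $y$, as above, with weights $\eps$ times the barycentric coordinates of $y$. Apply Lemma~\ref{lem:mix}(ii)--(iii), let $\delta,\eps\to0$, and optimize over the first two contracts. This gives \eqref{eq:concave}.

The three formulas hold by definition with $\cE$ in place of $\ri K$. Since $\ri K+\RR\one=\ri K$, some $y^0\in\ri K$ satisfies all participation constraints. The menu $(y^0,\dots,y^0)$ is incentive compatible. All the constraints are convex, so we may move any feasible vector or menu slightly towards $y^0$. By \eqref{eq:concave}, the suprema are unchanged.
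\end{proof}

\subsection{Proof of Proposition~\ref{prop:tanaka}}

Each difference $g_i-g_j$ is independent of $x$, and is constant in $z$ on $[5,\infty)$ and on $(-\infty,-5]$. In Theorem~\ref{thm:two} we thus have $\overline Z=0$ and bounded maximizers. This proves the claim on pairs.

For the three types, the differences $U_i-U_j$ are bounded, so $K\cap S$ is compact. Hence, for $q=(1,1,-2)$, some $y\in K$ satisfies $q\cdot y=h(q)$. By Theorem~\ref{thm:main}(b), it suffices to show that the supremum in \eqref{eq:game} is not attained.

\smallskip
\emph{Step 1: an upper bound.} Write $L^i=L^{b^i}$ and $m=L^1b^1+L^2b^2$. The only mimicking drift is $b^3=m/(L^1+L^2)$. Therefore $G_T=\EE\int_0^1\rho_t\,dt$, where
\begin{align}
\rho_t&=\max\{-m_t,\ (2+e^{t/2})m_t-L^1_t-L^2_t\}-5L^2_t|b^2_t|\notag\\
&\le L^1_t+(e^{t/2}L^1_t-L^2_t)^+-(3-\sqrt e)\,L^2_t|b^2_t|.\label{eq:rho}
\end{align}
Fix $t$ and let $\phi(s,l_1,l_2):=\EE\big(l_1e^{t/2}e^{B_{t-s}-(t-s)/2}-l_2\big)^+$. By homogeneity and the Black--Scholes formula,
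\[
\gamma:=l_1^2\phi_{11}=l_2^2\phi_{22}=-l_1l_2\phi_{12}=-2\partial_s\phi,\qquad 0\le\gamma\le\frac{l_2}{\sqrt{2\pi(t-s)}}.
\]
The drift of $\phi(s,L^1_s,L^2_s)$ is $\frac12\gamma\,\big((b^1-b^2)^2-1\big)\le\frac32\gamma|b^2|$. Consequently
\[
\EE(e^{t/2}L^1_t-L^2_t)^+\le\EE(e^{B_t}-1)^++\frac32\,\EE\int_0^t\frac{L^2_s|b^2_s|}{\sqrt{2\pi(t-s)}}\,ds .
\]
Integrating in $t$ gives
\begin{equation}\label{eq:upper}
G_T\le v^\star-\Big(3-\sqrt e-\frac3{\sqrt{2\pi}}\Big)\EE\int_0^1L^2_s|b^2_s|\,ds,\qquad v^\star:=1+\int_0^1\EE(e^{B_t}-1)^+dt .
\end{equation}
The constant in parentheses exceeds $0.15$.

\smallskip
\emph{Step 2: $h(q)=v^\star$.} Take $b^2=0$ and $|b^1|=1$. Then $W=\int b^1dB$ is a Brownian motion, and $e^{t/2}L^1_t=e^{W_t}$. Where $W_t\neq0$, equality holds in \eqref{eq:rho} exactly when $b^1_t=\sgn W_t$. Define recursively $b^1_t=\sgn W_{\lfloor nt\rfloor/n}$, with $\sgn0=1$. For $t>0$, $P(b^1_t\ne\sgn W_t)\to0$ as $n\to\infty$. Since $L^1$ is bounded in mean square, $G_T\to v^\star$.

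\smallskip
\emph{Step 3: there is no maximizer.} If $G_T=v^\star$, then $b^2=0$ by \eqref{eq:upper}, and \eqref{eq:rho} is an equality a.e. With $b^2=0$, that inequality is strict where $|b^1|<1$. So $|b^1|=1$, and $b^1=\sgn W$ by Step 2. Then $B=\int\sgn W\,dW$, which is adapted to $|W|$ by Tanaka's formula. But $W$ is adapted to $B$. The Brownian motion $W$ would thus be adapted to $|W|$, which is impossible.\qed

\subsection{Proof of Theorem~\ref{thm:isaacs}}

\emph{Step 1: comparison.} The matrix $\Sigma$ and the running cost are continuous, and locally Lipschitz in $(x,q)$ uniformly in time and the controls. Thus $F$ is continuous and locally satisfies the structure condition (3.14) of \cite{CIL}. Since $|\Sigma|\le C(1+|q|)$, adding $\delta e^{\Lambda(T-t)}(1+|x|^2+|q|^2)$ preserves supersolutions when the constant $\Lambda$ is large. After an exponential change of unknown that makes $\kappa$ nonnegative, \cite[Theorem 8.2]{CIL} applies on large balls. It gives $u\le v$ for any subsolution $u\le C(1+|q|)$ and supersolution $v\ge-C(1+|q|)$ with $u\le v$ at $T$.

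\smallskip
\emph{Step 2: part (a).} By \eqref{eq:dual}, $|U_i(\xi)-\EE\xi|\le C_m\sqrt{T-t}$ when $|\xi|\le m$. Hence
\[
\big|h^m(t,x,q)-m|\one\cdot q|\big|\le C_m|q|\sqrt{T-t},
\]
and both envelopes of $h^m$ have the required growth and terminal value.

In \eqref{eq:dpp} we may replace drifts by measure-valued controls $\nu,\tilde\nu$. Indeed, for a given drift each player prefers the cheapest mixture, which costs $k_i$ and can be selected measurably.

Let a smooth $\phi$ touch the upper envelope of $h^m$ from above, or the lower envelope from below, at $\zeta_0=(t_0,x_0,q_0)$ with $t_0<T$. We may assume that the contact is global and that $\phi$ and its derivatives have polynomial growth. Choose $\zeta_n\to\zeta_0$ with $(h^m-\phi)(\zeta_n)\to0$. Start the game at $\zeta_n$ and put $s=t_n+\delta$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\EE[D_s\phi(s,X_s,Q_s)]+G_s-\phi(\zeta_n)=\delta(\partial_t\phi-\kappa\phi)(\zeta_0)+\EE\int_{t_n}^sf\big(\zeta_0,\nabla^2\phi(\zeta_0);\nu_r,\tilde\nu_r\big)dr+\delta\,o(1),
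\end{equation}
where $o(1)\to0$ as $n\to\infty$ and $\delta\to0$, uniformly in the controls. The $\sup_\nu\inf_{\tilde\nu}$ of the integral term equals $\delta F(\zeta_0,\nabla^2\phi(\zeta_0))$. For one inequality use a constant optimal $\nu$, and for the other a pointwise best reply. Inserting this in \eqref{eq:dpp} gives the two viscosity inequalities. Step 1 yields continuity and uniqueness.

Bounded contracts are dense, so $h^m\uparrow h$. An increasing limit of continuous solutions is a supersolution. By Step 1, any supersolution as in the statement dominates every $h^m$, and hence $h$.

\smallskip
\emph{Step 3: transferring moves.} For (b) we must handle a constraint that depends on $q$. Let $r,r'\in[0,\infty)^N\setminus\{0\}$, with normalizations $p=r/|r|_1$ and $p'=r'/|r'|_1$. The \emph{transfer} of $a\in A^N$ from $r$ to $r'$ is the vector $a'\in A^N$ given by
\[
p_i'a_i'=(p_i\wedge p_i')\,a_i+(p_i'-p_i)^+\,\frac{\sum_j(p_j-p_j')^+a_j}{\sum_j(p_j-p_j')^+},
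\]
with $a_i'=a_i$ if $p'=p$ or $p_i'=0$. It preserves the mean: $\sum_ip_i'a_i'=\sum_ip_ia_i$. Also
\[
r_i'|a_i'-a_i|\le C|r'|_1|p-p'|_1\le2C|r-r'|_1 .
\]
Finally, $r'\mapsto r_i'a_i'$ is Lipschitz, uniformly in $(r,a)$. Indeed, the last term in the definition is a Lipschitz, positively homogeneous function of $p'-p$.

For $q\in S\setminus\{0\}$, the constraint in $F^0$ says that the mean of $a$ for the weights $q^+$ equals the mean of $\tilde a$ for the weights $q^-$. Given a move $a$ at $q$, transfer it from $q^+$ to $q'^+$. Given a feasible reply at $q'$, transfer it from $q'^-$ to $q^-$. The result is a feasible reply to $a$. The two pairs of moves have matrices $\Sigma$ and costs that differ by at most $C|q-q'|$. If $q$ or $q'$ vanishes, this estimate holds for arbitrary moves. A feasible reply always exists, since every $\tilde a_i$ may be taken equal to the mean of $a$. It follows that $F^0$ is continuous and satisfies the same structure condition as $F$, so Step 1 applies on $S$.

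\smallskip
\emph{Step 4: part (b).} The types have the same drifts, so $|U_i-U_j|\le C(T-t)$ and $|h|\le C(T-t)|q|$ on $S$. Since $h=+\infty$ off $S$, the minimum in \eqref{eq:dpp} runs over the replies that keep $Q$ in $S$. We repeat Step 2 on $S$. The case $q_0=0$ is immediate, since the integrand in \eqref{eq:ito} then does not depend on the controls. Let $q_0\neq0$.

For the lower bound, the maximizer takes a nearly optimal move $a$ at $\zeta_0$ and plays its transfer from $q_0^+$ to $Q_r^+$. This defines a Lipschitz SDE for $Q^+$. Any admissible reply, transferred from $Q_r^-$ to $q_0^-$, is feasible against $a$.

For the upper bound, transfer the maximizer's current move from $Q^+_r$ to $q_0^+$, and select measurably a best reply at $\zeta_0$. The minimizer plays its transfer from $q_0^-$ to $Q^-_r$, which again defines a Lipschitz SDE. The two means agree, so $|Q^+|_1$ and $|Q^-|_1$ solve the same linear SDE, and $Q$ stays in $S$.

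In both cases the transfers change the integrand in \eqref{eq:ito} by an amount that vanishes as $Q_r\to q_0$, uniformly in the controls. The sup-inf of the integral term is therefore $\delta F^0+\delta\,o(1)$, and we conclude as in Step 2.\qed

\subsection{Proof of Theorem~\ref{thm:hjb}}

The differences $g_i-g_j$ are bounded and each $g_i$ is Lipschitz. Hence
\begin{equation}\label{eq:growth}
|\Pi g(z)|\le C(1+|\Pi z|).
\end{equation}
The drift, the diffusion matrix and $\ell^z$ are locally Lipschitz in $\zeta=(t,x,y,\pi)$, uniformly in $z$. Consider the $yy$ block of the Hessian argument of $\cH$. If it has a positive eigenvalue, then $\cH=+\infty$. Where it is negative definite, \eqref{eq:growth} locally restricts the supremum to bounded $\Pi z$, so $\cH$ is finite and continuous there. We also use
\[
\chi(x,\pi):=1+|x|^4+\sum_i(\pi_i^4+\pi_i^{-1}),\qquad \cL^z\chi\le C\chi\ \text{ for all }z.
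\]
Throughout, $\pi$ ranges over $(0,\infty)^N$, and we omit this factor from the domains. We extend a subsolution on a closed set by $-\infty$. It then becomes a subsolution on the whole space, tested only where it is finite.

The perturbation by $|y|^2$ in the next proof is borrowed from \cite{AEH}.

\begin{lemma}\label{lem:comp}
Let $t_1\le T$ and $\cC\subset\cO\subset[0,t_1]\times\RR^d\times S$, where $\cO$ is relatively open, $\cC$ is closed, and $|y|\le r_0$ on $\cC$. For $t<t_1$, let $u$ be an upper semicontinuous subsolution equal to $-\infty$ off $\cC$, and let $v$ be a lower semicontinuous supersolution on $\cO$. Suppose that, on $\cC$, $u-v\le C(1+|x|)(1+|\pi|)$, and $u\le v$ at $t=t_1$. Then $u\le v$ on $\cC$.
\end{lemma}

\begin{proof}
Let $\psi:=\delta\big((1+r_0^2)e^{\Lambda(t_1-t)}\chi-|y|^2\big)$. By \eqref{eq:growth}, for a large constant $\Lambda$ we have on $\cC$
\begin{equation}\label{eq:psi}
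\psi\ge\delta\chi,\qquad(\partial_t+\cL^z)\psi\le-\delta\big(1+\tfrac12|\Pi z|^2\big)\quad\text{for all }z.
\end{equation}
Suppose that $u-\psi-v$ is positive somewhere on $\cC$. By the growth of $\chi$, it attains its maximum at some $\hat\zeta$, and $\hat t<t_1$. Put $\tilde\psi=\psi+|\zeta-\hat\zeta|^4$. Maximize
\[
(u-\tilde\psi)(\zeta)-v(\zeta')-\tfrac j2|\zeta-\zeta'|^2
\]
over $\zeta,\zeta'$ in a compact neighborhood of $\hat\zeta$ in $\cO$. As $j\to\infty$, the maximizers satisfy $\zeta_j,\zeta_j'\to\hat\zeta$ and $j|\zeta_j-\zeta'_j|^2\to0$.

By \cite[Theorem 3.2]{CIL}, there are a limiting superjet $(p,M)$ of $u-\tilde\psi$ at $\zeta_j$ and a limiting subjet $(p,M')$ of $v$ at $\zeta_j'$ with
\begin{equation}\label{eq:ishii}
Me\cdot e-M'e'\cdot e'\le3j|e-e'|^2\quad\text{for all }e,e'.
\end{equation}
The supersolution inequality forces $M'_{yy}\le0$, and so $M_{yy}\le0$. Since $\nabla^2_{yy}\tilde\psi(\zeta_j)=-2\delta\,\mathrm{Id}+o(1)$, the corresponding jet of $u$ has a negative definite $yy$ block for large $j$. There $\cH^*=\cH<\infty$, and we can choose a $\delta/2$-optimal $z_j$. Use the same $z_j$ in the supersolution inequality and subtract. By \eqref{eq:ishii} and the Lipschitz bounds,
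\[
-\tfrac\delta2\le(\partial_t+\cL^{z_j})\tilde\psi(\zeta_j)+Cj|\zeta_j-\zeta_j'|^2+C|\zeta_j-\zeta_j'| .
\]
The quartic term contributes $o(1)(1+|\Pi z_j|^2)$. By \eqref{eq:psi}, the right side is at most $-\delta+o(1)$, a contradiction. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hjb}]
\emph{Step 1: changing the terminal gap.} Fix $t_1\le T$. Uniformly in $Z$,
\begin{equation}\label{eq:I}
|I_{t_1}(Z)-(\one\cdot\pi)\Gamma(x)|\le C|\pi|\sqrt{t_1-t}.
\end{equation}
Let $\Delta$ solve \eqref{eq:gap} from $y$ with control $Z$, and let $\eta\in L^2(\cF_{t_1};S)$. Solve the $S$-valued BSDE with terminal value $\eta$ and driver $\tilde z\mapsto\Pi g(Z_s-\Pi Z_s+\tilde z)$. This driver is Lipschitz and bounded at $0$, uniformly in $Z$. If $(\Delta',\tilde Z)$ is the solution, the control $Z'=Z-\Pi Z+\tilde Z$ steers $y'=\Delta'_t$ to $\eta$. Moreover,
\begin{equation}\label{eq:correct}
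|y-y'|+\|Z-Z'\|_{\HH^2}\le C\|\eta-\Delta_{t_1}\|_{L^2},\qquad|I_{t_1}(Z)-I_{t_1}(Z')|\le C|\pi|\,\|Z-Z'\|_{\HH^2}^{1/2}.
\end{equation}
The first bound is BSDE stability. For the second, recall that $a_i$ is bounded and Lipschitz. By the Gr\"onwall and Cauchy--Schwarz inequalities, the two densities of type $i$ satisfy
\[
\EE|L_s-L_s'|^2\le C\,\EE\int_t^{t_1}(L'_r)^2\,|a_i(Z^i_r)-a_i(Z'^i_r)|^2dr\le C\|Z-Z'\|_{\HH^2}.
\]
The bound follows, since $c_i$ is bounded and Lipschitz and $\|\Gamma(X_{t_1})-\Gamma(x)\|_{L^2}\le C$.

\smallskip
\emph{Step 2: penalization of a general target.} Let $\cT(x)\subset S$ be nonempty compact convex sets, uniformly bounded and Hausdorff continuous in $x$. Let $w_\cT$ be the supremum of $I_{t_1}(Z)$ subject to $\Delta_{t_1}\in\cT(X_{t_1})$. Let $\cR(t,x)$ be the closure of the set of $y$ for which this constraint can be met. For such a $y$ and such a control, the a priori estimate for the BSDE of Step 1 gives $|y-\EE\Delta_{t_1}|\le C\sqrt{t_1-t}$. Thus $\cR$ is uniformly bounded, and its limit points as $(t,x')\to(t_1,x)$ lie in $\cT(x)$. Define
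\[
w^n:=\sup_{Z\in\HH^2}\big\{I_{t_1}(Z)-n\,\EE\dist(\Delta_{t_1},\cT(X_{t_1}))^2\big\},\qquad u_\cT:=\inf_n(w^n)^*,
\]
with envelopes taken in the whole space.

Each $w^n$ is the locally bounded value of an unconstrained problem whose reward, for a fixed control, is continuous in the initial data. By the weak dynamic programming principle and its viscosity consequence \cite[Sections 3 and 5]{BT}, $(w^n)^*$ is a subsolution and $(w^n)_*$ is a supersolution of \eqref{eq:hjb} on the whole space. The decreasing limit $u_\cT$ is therefore an upper semicontinuous subsolution.

Apply \eqref{eq:correct} with $\eta$ the projection of $\Delta_{t_1}$ onto $\cT(X_{t_1})$. Together with \eqref{eq:I}, it gives
\[
w^n\le(\one\cdot\pi)\Gamma(x)+C|\pi|\sqrt{t_1-t}-C^{-1}n\dist(y,\cR(t,x))^2 .
\]
So $u_\cT=-\infty$ for large $|y|$. At $t_1$, it is at most $(\one\cdot\pi)\Gamma(x)$ on $\cT(x)$ and equals $-\infty$ elsewhere. The control $Z=0$ shows that $(w^n)_*\ge(\one\cdot\pi)\Gamma(x)$ at $t_1$ on $\cT(x)$. Lemma~\ref{lem:comp} gives $u_\cT\le(w^n)_*$, and hence $u_\cT=\inf_nw^n$.

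Where $u_\cT$ is finite, $1/n$-optimal controls for $w^n$ miss the target by $O(n^{-1/2})$ in $L^2$. Correcting them by \eqref{eq:correct}, we obtain
\begin{equation}\label{eq:sandwich}
w_\cT(t,x,y,\pi)\le u_\cT(t,x,y,\pi)\le\limsup_{y'\to y}w_\cT(t,x,y',\pi),
\end{equation}
where $y'=y$ is allowed. It follows that $u_\cT$ is finite exactly on the graph of $\cR$, and that it satisfies there the lower bound given by \eqref{eq:I}. By upper semicontinuity, \emph{this graph is closed}.

\smallskip
\emph{Step 3: $w$ is a constrained solution.} Take $t_1=T$ and $\cT=\{0\}$, so that $w_\cT=w$ and $\cR=K_S$, and write $u=u_\cT$. The graph of $K_S$ is closed with bounded sections, so $h$ is upper semicontinuous for $q\in S$. By Lemma~\ref{lem:dpp} it is continuous. Thus $K_S$ is Hausdorff continuous, $\cD$ is relatively open, and $\overline\cD$ is the graph of $K_S$.

By Theorem~\ref{thm:principal} and \eqref{eq:I}, $w$ is concave in $y$ and locally bounded on $\cD$. So $w$ and $w_*$ are locally Lipschitz in $y$ on $\cD$, and \eqref{eq:sandwich} gives $u=w$ there. By \eqref{eq:concave}, the value of $w$ at a credible boundary point is at most $w^*$. Hence $u=w^*$ on $\overline\cD$, and $w^*$ is a subsolution. Since $w^n\downarrow w$ on $\cD$, the lower half-relaxed limit of $(w^n)_*$ is $w_*$, which is therefore a supersolution in $\cD$. The growth and terminal conditions follow from \eqref{eq:I}.

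If $v$ is another solution as in the statement, Lemma~\ref{lem:comp} gives $v^*\le(w^n)_*$ for all $n$. Thus $v\le w$ on $\cD$.

\smallskip
\emph{Step 4: approximation from inside.} Fix $t_1<T$ and $\eps\in(0,1)$. Let $y^\circ(x)$ be the barycenter of $K_S(t_1,x)$, which is continuous in $x$. Let $\varrho(x)>0$ be its distance to the relative boundary. Apply Step 2 to
\[
\cT^\eps(x):=(1-\eps)K_S(t_1,x)+\eps y^\circ(x),
\]
and denote the resulting objects by $\cR^\eps$ and $u^\eps$. We claim that the closed graph of $\cR^\eps$ lies in $\cD$.

For $\eta\in\cT^\eps(x')+\RR\one$ and any $q'\in\RR^N$, we have $q'\cdot\eta\le h(t_1,x',q')-\eps\varrho(x')|q'|$; the right side is infinite if $q'\notin S$. Fix $(t,x)$ with $t\le t_1$, and $q\in S$ with some $q_i\ne0$. By the Cauchy--Schwarz inequality, uniformly in $b$,
\[
\EE\big[\varrho(X_{t_1})|Q_{t_1}|\big]\ge|q_i|\,\frac{\big(\EE\sqrt{\varrho(X_{t_1})}\big)^2}{\EE[1/L^{b^i}_{t_1}]}\ge c>0 .
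\]
Apply Lemma~\ref{lem:minimax} to the square-integrable selections of $\cT^\eps(X_{t_1})+\RR\one$, and compare with \eqref{eq:dpp}. We get $q\cdot y\le h(t,x,q)-\eps c$ for all $y\in\cR^\eps(t,x)$. Since $q\in S\setminus\{0\}$ was arbitrary, the claim follows.

\smallskip
\emph{Step 5: supersolutions dominate $w$.} Let $v$ be a lower semicontinuous supersolution in $\cD$ that is continuous in $y$ and satisfies the growth and terminal conditions. For large $\Lambda$, the function $v^\delta:=v+\delta e^{\Lambda(T-t)}\chi$ is a supersolution. If $t_1$ is close enough to $T$, then $v^\delta(t_1,\cdot)\ge(\one\cdot\pi)\Gamma(x)$. This follows from the growth of $\chi$ outside a compact set of $(x,\pi)$, and from the terminal condition on that set. By Step 4 and Lemma~\ref{lem:comp}, $u^\eps\le v^\delta$ on the graph of $\cR^\eps$.

Now let $(t,x,y,\pi)\in\cD$ with $t<t_1$, and let $Z$ steer $y$ to $\Delta_T=0$. By Theorem~\ref{thm:main}(c),
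\[
\eta:=(1-\eps)\Delta_{t_1}+\eps y^\circ(X_{t_1})\in\cT^\eps(X_{t_1}).
\]
Step 1 gives $(y^\eps,Z^\eps)$ ending at $\eta$, and
\[
I_{t_1}(Z^\eps)\le u^\eps(t,x,y^\eps,\pi)\le v^\delta(t,x,y^\eps,\pi).
\]
Let $\eps\to0$ using \eqref{eq:correct}, then $t_1\uparrow T$, then $\delta\to0$. We obtain $I_T(Z)\le v(t,x,y,\pi)$, so $w\le v$.

Taking $v=w_*$ gives $w\le w_*$. Since $w=w^*$ on $\cD$, the function $w$ is continuous. Taking for $v$ any solution as in the statement, and using Step 3, gives $v=w$.
\end{proof}

\end{document}
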